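# On the ternary divisor problem in mean square and the average number of subgroups of $\mathbb Z_{n_1}\times\cdots\times\mathbb Z_{n_r}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_3(x)$ be the error term of the ternary divisor problem. We prove that $\int_1^X\Delta_3^2(x)\,dx=CX^{5/3}+O(X^{37/24+\varepsilon})$, which improves the exponent $14/9$ obtained by Tong in 1956. From a uniform version of this formula we deduce Zhai's conjecture on the mean square of the error term for the number of subgroups of $\mathbb Z_{n_1}\times\mathbb Z_{n_2}$. We also find the average number of subgroups of $\mathbb Z_{n_1}\times\cdots\times\mathbb Z_{n_r}$ for every $r\ge3$, with the best possible error exponent when $r$ is even.

## 1. Introduction

### 1.1. On the average number of subgroups of $\mathbb Z_{n_1}\times\cdots\times\mathbb Z_{n_r}$

Write $\tau_k$ for the $k$-fold divisor function, and put
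$$D_k(x)=\sum_{n\le x}\tau_k(n),\qquad \Delta_k(x)=D_k(x)-\operatorname{Res}_{s=1}\zeta^k(s)x^ss^{-1}\quad(x\ge1).$$
We set $\Delta_k(x)=0$ for $x<1$, and omit the index when $k=2$. Thus $D=M+\Delta$ on $[1,\infty)$, where $M(x)=x(\log x+2\gamma-1)$.

It is conjectured that $\Delta_3(x)\ll x^{1/3+\varepsilon}$, and Kolesnik [Ko] obtained the exponent $43/96$. Tong [T] proved in 1956 that
$$\int_1^X\Delta_3^2(x)\,dx=CX^{5/3}+O(X^{14/9+\varepsilon}).\tag{1.1}$$
Cao, Tanigawa and Zhai [CTZ] extended his method to a large class of Dirichlet series. The exponent $14/9$ is still the one recorded in the recent survey [Z2].

Let $s(n_1,\dots,n_r)$ count the subgroups of $\mathbb Z_{n_1}\times\cdots\times\mathbb Z_{n_r}$, and let $c(n_1,\dots,n_r)$ count the cyclic ones. For $r=1$ both equal $\tau$. For $r=2$ one has (see [To])
$$s(m,n)=\sum_{d\mid(m,n)}\varphi(d)\tau\Big(\frac md\Big)\tau\Big(\frac nd\Big),\qquad c(m,n)=\sum_{d\mid(m,n)}(\mu*\varphi)(d)\tau\Big(\frac md\Big)\tau\Big(\frac nd\Big).\tag{1.2}$$
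Let $S^{(1)}(x)$ and $C^{(1)}(x)$ be the sums of these functions over $m,n\le x$. Let $S^{(2)}(x)$ and $C^{(2)}(x)$ be the same sums restricted to $(m,n)>1$. Denote the set of these four sums by $\mathcal F$.

Nowak and Tóth [NT] showed that every $f\in\mathcal F$ satisfies
$$f(x)=x^2P_f(\log x)+E_f(x),$$
with a cubic polynomial $P_f$ and $E_f(x)\ll x^{1117/701+\varepsilon}$. Tóth and Zhai [TZ1] lowered the exponent to $3/2$, and Zhai [Z1] to $139/96$. Zhai also evaluated $\int_1^XE_f^2(x)x^{-11/3}dx$, proved that $E_f$ has $\gg(\log\log X)^2$ sign changes up to $X$, and made two conjectures.

**Conjecture 1.** $E_f(x)\ll x^{4/3+\varepsilon}$.

**Conjecture 2.** There are constants $c_f^{(2)}>0$, $c_f^{(1)}$, $c_f^{(0)}$ and $\eta>0$ such that
$$\int_1^XE_f^2(x)\,dx=X^{11/3}\big(c_f^{(2)}\log^2X+c_f^{(1)}\log X+c_f^{(0)}\big)+O(X^{11/3-\eta}).$$

For $r\ge3$, the average of $c(n_1,\dots,n_r)$ was found by Tóth and Zhai [TZ2] and by Essouabri, Salinas Zavala and Tóth [EST]. Aivazidis [A] treated the diagonal values $s(n,\dots,n)$. Tóth's survey [To] points out that no asymptotic formula is known for
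$$S_r(x):=\sum_{n_1,\dots,n_r\le x}s(n_1,\dots,n_r)\qquad(r\ge3).$$

### 1.2. Statements of results

For $a,b\in\mathbb N$ define
$$\mathfrak C(a,b)=\frac1{10\pi^2(ab)^{1/3}}\sum_{nb=n'a}\frac{\tau_3(n)\tau_3(n')}{(nn')^{2/3}}.$$
Cauchy's inequality gives $\mathfrak C(a,b)\ll(ab)^{-1/3}$.

**Theorem 1.** *Uniformly for $X\ge1$ and $a,b\in\mathbb N$,*
$$\int_0^X\Delta_3\Big(\frac xa\Big)\Delta_3\Big(\frac xb\Big)dx=\mathfrak C(a,b)X^{5/3}+O(X^{37/24+\varepsilon}).$$
*In particular, (1.1) holds with $37/24$ in place of $14/9$.*

**Remark 1.** We have $14/9=1.5555\ldots$ and $37/24=1.5416\ldots$. Under the Lindelöf hypothesis Tong's method gives $3/2$.

Put $\mu_1=\mu$ and $\mu_2=\mu*\mu$. Let $j=1$ if $f=S^{(1)},S^{(2)}$, and $j=2$ if $f=C^{(1)},C^{(2)}$.

**Theorem 2.** *Conjecture 2 holds for every $f\in\mathcal F$ and every $\eta<1/8$, with*
$$c_f^{(2)}=\frac8{99\pi^2}\sum_{m\ge1}\Big(\sum_{nb=m}\frac{\tau_3(n)\mu_j(b)}{n^{2/3}b^{4/3}}\Big)^2.$$

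**Corollary 1.** *Every $E_f$ has $\gg X^{1/3}$ sign changes in $[1,X]$ when $X$ is large.*

We do not prove Conjecture 1, nor do we improve the exponent $139/96$. The next corollary shows that these questions are exactly the ternary divisor problem.

**Corollary 2.** *Let $f\in\mathcal F$ and $1/3\le\theta\le1/2$. Then $E_f(x)\ll x^{1+\theta+\varepsilon}$ for all $\varepsilon>0$ if and only if $\Delta_3(x)\ll x^{\theta+\varepsilon}$ for all $\varepsilon>0$.*

Our last result covers all higher ranks.

**Theorem 3.** *Put $m_r=\lfloor r^2/4\rfloor$.*

(1) *We have $S_3(x)=x^3P(\log x)+O(x^{31/12+\varepsilon})$, where $P$ has degree $8$ and leading coefficient*
$$\frac{11}{26880}\prod_p\Big(1-\frac1p\Big)^{11}\sum_{\nu_1,\nu_2,\nu_3\ge0}\frac{s(p^{\nu_1},p^{\nu_2},p^{\nu_3})}{p^{\nu_1+\nu_2+\nu_3}}.$$

(2) *If $r\ge4$ is even, then $S_r(x)=A_rx^{m_r+1}+O(x^{m_r+\varepsilon})$ with $A_r>0$. The error term is $\Omega(x^{m_r})$.*

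(3) *If $r\ge5$ is odd and $\Delta(x)\ll x^\theta$ with $\theta<1/2$, then*
$$S_r(x)=x^{m_r+1}(A_r\log x+A_r')+O(x^{m_r+\theta+\varepsilon}),\qquad A_r>0.$$
*By Huxley [Hu], any $\theta>131/416$ is admissible.*

**Remark 2.** The idea of approximating $\Delta_3$ in mean square by a truncated Voronoï series is Tong's. Our gain over (1.1) comes from the large values theorem of Guth and Maynard [GM], applied to the two shortest factors of a triple Dirichlet polynomial. The passage from $E_f$ to a one-dimensional divisor sum is due to Zhai [Z1], and we give a shorter form of it. The contour argument for $r=3$ follows de la Bretèche [B] and [TZ2].

Section 2 collects the tools. Section 3 estimates the remainder in the Voronoï formula. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6, and the corollaries in Section 7.

**Notation.** We write $s=\sigma+it$ and $e(u)=e^{2\pi iu}$. The letter $\varepsilon$ denotes an arbitrarily small positive number, not always the same one. The norm $\|\cdot\|$ is that of $L^2(dy)$.

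## 2. Some preliminary lemmas

**Lemma 2.1.** *We have $\zeta(s)=\chi(s)\zeta(1-s)$ with $\chi(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)$. In any fixed vertical strip and for $t\ge1$,*
$$\chi(s)=(t/2\pi)^{1/2-s}e^{i(t+\pi/4)}(1+O(1/t)).$$

*Proof.* See [Iv, Chapter 1]. ∎

**Lemma 2.2.** *Uniformly for $\sigma\ge1/2$ and $t,T\ge2$,*
$$\zeta(s)\ll t^{1/6+\varepsilon},\qquad\int_2^T|\zeta(s)|^4dt\ll T^{1+\varepsilon},\qquad\int_2^T|\zeta(s)|^6dt\ll T^{5/4+\varepsilon}.$$
*For fixed $\sigma>7/12$ and $l\ge0$ we have $\int_2^T|\zeta^{(l)}(s)|^6dt\ll T^{1+\varepsilon}$.*

*Proof.* See [Iv, Chapters 7 and 8]. The bound for derivatives follows from Cauchy's formula. The recent improvement of $5/4$ in [FP] is not needed here. ∎

**Lemma 2.3.** *For $U,N,Y\ge1$ and complex $a_n$,*
$$\int_{-U}^U\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt\ll(U+N)\sum|a_n|^2,\tag{2.1}$$
$$\int_Y^{2Y}\Big|\sum_{n\le8\sqrt Y}a_ne\big(3(ny)^{1/3}\big)\Big|^2dy\ll Y\sum|a_n|^2.\tag{2.2}$$

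*Proof.* Both are cases of the mean value theorem of [MV]. In (2.2) use the variable $y^{1/3}$, and note that the frequencies are $\gg Y^{-1/3}$ apart. ∎

**Lemma 2.4.** *Let $|b_n|\le1$. Suppose that $|\sum_{N\le n\le2N}b_nn^{it}|\ge Q$ at $R$ points $t\in[0,T]$ that are at least $1$ apart. Then*
$$R\ll T^\varepsilon\big(N^2Q^{-2}+N^{18/5}Q^{-4}+TN^{12/5}Q^{-4}\big).$$

*Proof.* This is [GM, Theorem 1.1]. ∎

For a fixed real number $\beta$ and $H\ge1$, put
$$z_H(t)=H^{\beta-1/2}\sum_{H\le n<2H}n^{-\beta-it}.$$

**Lemma 2.5.** *If $U\ge2$ and $H\le U^2$, then $z_H(t)\ll U^{1/6+\varepsilon}$ on $[U,2U]$, and $\int_U^{2U}|z_H(t)|^4dt\ll U^{1+\varepsilon}$.*

*Proof.* Apply Perron's formula with height $U/2$ and move the contour to the left. No pole is crossed, and for $y\le2U^2$ we obtain
$$\sum_{n\le y}n^{-1/2-it}\ll U^\varepsilon+\log U\int_{-U/2}^{U/2}\Big|\zeta\Big(\frac12+\frac1{\log U}+it+iu\Big)\Big|\frac{du}{1+|u|}.$$
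By partial summation the same bound holds for $z_H(t)$. Now use Hölder's inequality and Lemma 2.2. ∎

**Lemma 2.6.** *For $y\ge1$,*
$$\Delta(y)\ll y^{1/3+\varepsilon},\qquad\int_0^y\Delta(u)\,du=\frac y4+O(y^{3/4}),\qquad\int_0^y\Delta^2(u)\,du\ll y^{3/2}.$$

*Proof.* These are classical results of Voronoï and Cramér; see [Iv, Chapters 3 and 13] and [Z2, Section 2]. ∎

For $\nu\in\mathbb Z_{\ge0}^r$ put $\nu^*=\max\nu_i$ and $I_l=\{i:\nu_i\ge l\}$ for $1\le l\le\nu^*$. Let $c_k$ be the number of $l$ with $|I_l|=k$, and let $m_k=\lfloor k^2/4\rfloor$.

**Lemma 2.7.** *We have*
$$s(p^{\nu_1},\dots,p^{\nu_r})=p^{\sum c_km_k}\Big(\prod_{k\text{ odd}}(c_k+1)+O_r\Big(\frac{(1+\nu^*)^r}p\Big)\Big),$$
*and the error term is non-negative.*

*Proof.* Put $\lambda_l=|I_l|$. By the Birkhoff–Delsarte formula (see [To, Section 1]), the number of subgroups whose type has conjugate partition $(\kappa_l)$, with $\kappa_l\le\lambda_l$, is
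$$\prod_lp^{\kappa_{l+1}(\lambda_l-\kappa_l)}\binom{\lambda_l-\kappa_{l+1}}{\kappa_l-\kappa_{l+1}}_p.$$
This is a monic polynomial in $p$ of degree $\sum\kappa_l(\lambda_l-\kappa_l)$ with non-negative coefficients. At most $r$ of the Gaussian binomials differ from $1$, and there are at most $(1+\nu^*)^r$ types.

The degree is largest when $|\kappa_l-\lambda_l/2|\le1/2$ for all $l$. There are $\prod_{k\text{ odd}}(c_k+1)$ such non-increasing sequences. (The degree and the leading coefficient also appear in [A].) ∎

## 3. A Voronoï formula for $\Delta_3(x)$ in mean square

### 3.1. A mean value of triple Dirichlet polynomials

Put
$$W_T(t)=\min\Big(\frac{1+|t|}T,\frac T{1+|t|}\Big)^2.$$

**Proposition 3.1.** *Let $T\ge1$, $N=H_1H_2H_3\le T^{7/5}$ and $Z=z_{H_1}z_{H_2}z_{H_3}$. Then*
$$\int_{-\infty}^\infty W_T(t)|Z(t)|^2dt\ll T^\varepsilon\big(T+T^{5/8}N^{11/24}\big).$$

*Proof.* By (2.1) the integral is $\ll T^\varepsilon(T+N)$. This suffices if $N\le T^{15/13}$, so assume that $N>T^{15/13}$ and that $T$ is large. By (2.1) again, the range $|t|\le T^{3/4}$ contributes $O(T^{1+\varepsilon})$.

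Let $U\ge T^{3/4}$, so that $N\le U^2$. We claim that
$$\int_U^{2U}|Z(t)|^2dt\ll U^\varepsilon\big(UN^{2/15}+U^{1/2}N^{8/15}+U^{1/3}N^{2/3}\big).\tag{3.1}$$

Suppose that $H_3$ is the largest length. Put $A=z_{H_1}z_{H_2}$ and $L=H_1H_2\le N^{2/3}$. The coefficients of $A$ are supported in $[L,4L)$ and are $O(L^{-1/2}U^\varepsilon)$. By Lemma 2.5, the set where $|A|\le1$ contributes $O(U^{1+\varepsilon})$.

The remaining $t$ fall into $O(\log U)$ sets $\mathcal E_Q$ on which $Q<|A|\le2Q$. Applying Lemma 2.4 to the two dyadic parts of $A$, we get
$$\operatorname{meas}\mathcal E_Q\ll U^\varepsilon\big(LQ^{-2}+(L^{8/5}+UL^{2/5})Q^{-4}\big).$$
If the term $LQ^{-2}$ dominates, the pointwise bound of Lemma 2.5 shows that $\mathcal E_Q$ contributes $O(U^{1/3+\varepsilon}L)$. Otherwise, by Cauchy's inequality and the fourth moment in Lemma 2.5, it contributes
$$\ll Q^2(\operatorname{meas}\mathcal E_Q)^{1/2}U^{1/2+\varepsilon}\ll U^\varepsilon\big(U^{1/2}L^{4/5}+UL^{1/5}\big).$$
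This proves (3.1).

Summing over dyadic $U$ with the weight $W_T$ gives the right side of (3.1) with $U=T$. Its three terms are at most $T^{5/8}N^{11/24}$ when $N\ge T^{15/13}$, $N\le T^{5/3}$ and $N\le T^{7/5}$, respectively. ∎

### 3.2. A smoothed Voronoï formula

Put
$$\omega(y)=\frac{y^{1/3}}{\sqrt3\pi}\cos(6\pi y^{1/3}),\qquad V_N(y)=\sum_{n\le N}\frac{\tau_3(n)}n\,\omega(ny).$$
Let $Y\ge1$ and $\phi\in C_c^\infty((Y,2Y))$. The function $\tilde\phi(s)=\int\phi(y)y^sdy$ is entire and decays rapidly in vertical strips. Define
$$I_\sigma[G]=\frac1{2\pi i}\int_{(\sigma)}G(s)\tilde\phi(s)\,ds.$$
Cauchy's inequality and Plancherel's theorem give
$$|I_\sigma[G]|^2\ll Y^{2\sigma+1}\|\phi\|^2\int_{-\infty}^\infty|G(\sigma+it)|^2dt.\tag{3.2}$$
By Mellin inversion and the residue theorem,
$$\int\Delta_3(y)\phi(y)\,dy=I_{1/2}[\zeta^3(s)/s].\tag{3.3}$$
Moving this line into $\sigma<0$ produces only the residue $\zeta^3(0)\tilde\phi(0)\ll Y^{1/2}\|\phi\|$.

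We have $\zeta^3(s)/s=\mathcal K(s)\zeta^3(1-s)$, where $\mathcal K(s)=\chi^3(s)/s$. The function $\mathcal K$ is holomorphic for $\sigma<1$, and it is $O((1+|t|)^{1/2-3\sigma})$ on each fixed line there. So if $G$ is entire and bounded in vertical strips, then $I_\sigma[\mathcal KG]$ does not depend on $\sigma<1$. In that case we omit the subscript.

**Lemma 3.2.** *If $|a_n|\le\tau_3(n)$, then*
$$I\Big[\mathcal K(s)\sum_{n\le N}a_nn^{s-1}\Big]=\int\sum_{n\le N}\frac{a_n}n\omega(ny)\phi(y)\,dy+O\big((NY)^\varepsilon Y^{1/2}\|\phi\|\big).$$

*Proof.* The Mellin transform of $\cos v$ is $\Gamma(z)\cos(\pi z/2)$ for $0<\Re z<1$. Taking $z=1-3s$, we find that for $0<\sigma<1/3$,
$$\int\omega(ny)\phi(y)\,dy=I_\sigma[\mathcal K_0(s)n^s],\qquad\mathcal K_0(s)=\frac{3^{3s-1/2}}{2\pi}\chi(3s).$$
By Lemma 2.1, both $\mathcal K(s)$ and $\mathcal K_0(s)$ equal
$$\frac1{2\pi}(t/2\pi)^{1/2-3s}e^{i(3t+\pi/4)}(1+O(1/t))\qquad(t\ge1).$$
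Hence $\mathcal K-\mathcal K_0\ll(1+|t|)^{-1/2-3\sigma}$, which is square integrable on $\sigma=\varepsilon$. Apply (3.2) on this line, bounding the sum over $n$ trivially. ∎

**Proposition 3.3.** *Let $1\le Y,T\le X$ and $X^\varepsilon T^3/Y\le N\le X^2$, with $N\ge1$. Suppose that $\phi^{(l)}\ll_lX(T/Y)^l$ for all $l\ge0$. Then*
$$\int\Delta_3\phi\,dy=\int V_N\phi\,dy+O\big(X^\varepsilon Y^{1/2}\|\phi\|+1\big).$$

*Proof.* Move the line in (3.3) to $\sigma=-A$ and expand $\zeta^3(1-s)$. Lemma 3.2 handles the terms $n\le N$.

Integration by parts gives $\tilde\phi(s)\ll_lXY^{1-A}(1+|t|/T)^{-l}$. So the terms $n>N$ contribute
$$\ll XY^{1-A}N^{1-A}T^{3A+3/2}\ll X^{6-\varepsilon A},$$
which is $O(1)$ for large $A$. ∎

### 3.3. The mean square of the remainder

**Proposition 3.4.** *For $Y\ge1$,*
$$\int_Y^{2Y}\big(\Delta_3(y)-V_{\sqrt Y}(y)\big)^2dy\ll Y^{37/24+\varepsilon}.$$

*Proof.* By duality it is enough to show that $\int(\Delta_3-V_{\sqrt Y})\phi\,dy\ll Y^{37/48+\varepsilon}$ whenever $\|\phi\|=1$. We call a term *acceptable* if it satisfies this bound.

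Let $\Phi_T(s)=\exp((s/T)^2)$. For $T\ge1$, on each fixed vertical line,
$$\Phi_T(s)\ll e^{-(t/T)^2},\qquad1-\Phi_T(s)\ll\min(1,|s/T|^2).$$
Put $T_1=Y^{11/18}$. By (3.2) and Lemma 2.2,
$$\big|I_{1/2}[(1-\Phi_{T_1})\zeta^3(s)/s]\big|^2\ll Y^2T_1^{-3/4+\varepsilon}\ll Y^{37/24+\varepsilon}.$$

In the remaining part of (3.3) move the line into $\sigma<0$. There
$$\zeta^3(1-s)=\sum_{\mathbf H}G_{\mathbf H}(s),\qquad G_{\mathbf H}(s)=\prod_{i=1}^3\sum_{H_i\le n<2H_i}n^{s-1},$$
where the $H_i$ run over the powers of $2$. It remains to study $\sum_{\mathbf H}I[\Phi_{T_1}\mathcal KG_{\mathbf H}]$. Write $N=H_1H_2H_3$.

**Case I: $N>Y^{5/6+\varepsilon}$.** Use (3.2) on $\sigma=-A$. Since $T_1^3=Y^{11/6}$, all these terms together are
$$\ll Y^{1/2-A}T_1^{1+3A}\sum_{n>Y^{5/6+\varepsilon}}\tau_3(n)n^{-1-A}\ll1$$
for large $A$.

**Case II: $Y^{1/2}<N\le Y^{5/6+\varepsilon}$.** Put $T=\min(T_1,(NY)^{1/3})$. Then
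$$T\ge Y^{1/2},\qquad T^3\le NY\le T^3Y^\varepsilon,\qquad N\le T^{7/5}.$$
Note that $|G_{\mathbf H}(\sigma+it)|=N^{\sigma-1/2}|Z(t)|$, with $Z$ as in Proposition 3.1 and $\beta=1-\sigma$.

Split $\Phi_{T_1}=\Phi_T+(\Phi_{T_1}-\Phi_T)$. We have
$$|\Phi_T\mathcal K|^2\ll T^2W_T\quad\text{on }\sigma=-\tfrac16,\qquad|(\Phi_{T_1}-\Phi_T)\mathcal K|^2\ll T^{-2}W_T\quad\text{on }\sigma=\tfrac12.$$
Apply (3.2) on these two lines. Since $Y^{2/3}N^{-4/3}T^2\le Y^2T^{-2}$, Proposition 3.1 gives
$$|I[\Phi_{T_1}\mathcal KG_{\mathbf H}]|^2\ll Y^{2+\varepsilon}T^{-2}\big(T+T^{5/8}N^{11/24}\big)\ll Y^{3/2+\varepsilon}+Y^{37/24+\varepsilon}.$$
There are $O(\log^32Y)$ such $\mathbf H$, so their sum is acceptable.

**Case III: $N\le Y^{1/2}$.** These $G_{\mathbf H}$ add up to $\sum_{n\le8\sqrt Y}a_nn^{s-1}$, where $0\le a_n\le\tau_3(n)$, and $a_n=\tau_3(n)$ for $n\le\sqrt Y$.

By (3.2) on $\sigma=1/2$ and (2.1), removing the factor $\Phi_{T_1}$ costs $O(Y^{1+\varepsilon}T_1^{-1/2})$, which is acceptable. Lemma 3.2 then gives $\int V_{\sqrt Y}\phi\,dy$, an acceptable error, and the terms with $n>\sqrt Y$. By (2.2), the sum of these last terms has squared norm
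$$\ll Y^{5/3}\sum_{n>\sqrt Y}\tau_3^2(n)n^{-4/3}\ll Y^{3/2+\varepsilon}$$
on $[Y,2Y]$. So it is acceptable as well. ∎

## 4. Proof of Theorem 1

Let $X\ge1$ and $a\le X$. On $[X,2X]$ put
$$F_a(x)=\Delta_3(x/a),\qquad G_a(x)=V_{\sqrt{X/a}}(x/a),\qquad R_a=F_a-G_a.$$
Proposition 3.4, (2.2) and trivial estimation give
$$\int_X^{2X}R_a^2\,dx\ll X^{37/24+\varepsilon},\qquad\int_X^{2X}(F_a^2+G_a^2)\,dx\ll X^{5/3}a^{-2/3},\tag{4.1}$$
$$G_a^{(l)}\ll_lX^{1/2-l/2+\varepsilon},\qquad\int_X^{2X}|G_a'|\,dx\ll X^{3/4+\varepsilon}.\tag{4.2}$$
The bound for $F_a^2$ holds trivially for $a>X$ as well.

### 4.1. The main asymptotic formula

By dyadic summation it suffices to prove that
$$\int_X^{2X}F_aF_b\,dx=\mathfrak M+O(X^{37/24+\varepsilon}),\qquad\mathfrak M=\mathfrak C(a,b)\big((2X)^{5/3}-X^{5/3}\big).$$
If $ab>X^{3/8}$, both the integral and $\mathfrak M$ are $\ll X^{5/3}(ab)^{-1/3}\le X^{37/24}$. So assume that $ab\le X^{3/8}$ and that $X$ is large.

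We use the identity
$$F_aF_b=G_aF_b+F_aG_b-G_aG_b+R_aR_b.\tag{4.3}$$
By (4.1), the last term contributes $O(X^{37/24+\varepsilon})$.

Choose $w\in C_c^\infty((X,2X))$ with $0\le w\le1$, with $w=1$ on $[X+\sqrt X,2X-\sqrt X]$, and with $w^{(l)}\ll_lX^{-l/2}$. By (4.1) and (4.2),
$$\int_X^{2X}(1-w)|G_aG_b|\,dx\ll X^{3/2+\varepsilon},\qquad\int_X^{2X}(1-w)|G_aR_b|\,dx\ll X^{3/4+37/48+\varepsilon}.$$
So we may insert $w$ into the first three terms of (4.3).

Apply Proposition 3.3 with $Y=X/b$, $T=\sqrt X$, $N=bX^{1/2+\varepsilon}$ and $\phi(y)=w(by)G_a(by)$. This gives
$$\int wG_aF_b\,dx=\int w(x)G_a(x)V_{bX^{1/2+\varepsilon}}(x/b)\,dx+O(X^{4/3+\varepsilon}).$$
The term $F_aG_b$ is treated in the same way. Thus Theorem 1 follows from the next lemma.

**Lemma 4.1.** *Suppose that $ab\le X^{3/8}$, $\sqrt{X/a}\le N\le aX^{1/2+\varepsilon}$ and $\sqrt{X/b}\le N'\le bX^{1/2+\varepsilon}$. Then*
$$\int w(x)V_N(x/a)V_{N'}(x/b)\,dx=\mathfrak M+O(X^{3/2+\varepsilon}).$$

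*Proof.* Put $\lambda=(n/a)^{1/3}$ and $\lambda'=(n'/b)^{1/3}$. Both are at most $X^{1/6+\varepsilon}$. The integral equals
$$\frac1{6\pi^2ab}\sum_{n\le N}\sum_{n'\le N'}\frac{\tau_3(n)\tau_3(n')}{(\lambda\lambda')^2}\sum_\pm\int w(x)x^{2/3}\cos\big(6\pi(\lambda\pm\lambda')x^{1/3}\big)dx.$$
When $\lambda\pm\lambda'\ne0$, one integration by parts bounds the inner integral by $O(X^{4/3}/|\lambda\pm\lambda'|)$.

First consider the terms with the plus sign, and those with $\lambda/\lambda'\notin[1/2,2]$. For them $|\lambda\pm\lambda'|\gg\max(\lambda,\lambda')$. Since $\sum_{\lambda\le\Lambda}a^{-1}\lambda^{-2}\ll\Lambda$, a dyadic decomposition shows that they contribute $O(X^{4/3+1/6+\varepsilon})$.

Next suppose that $\lambda\asymp\lambda'\asymp\Lambda$ and $\lambda\ne\lambda'$. Put $g=(a,b)$ and $nb-n'a=gh$. Then $|\lambda-\lambda'|\asymp g|h|/(ab\Lambda^2)$. For a given $h$, the integer $n$ lies in one residue class modulo $a/g$, so there are $O(1+g\Lambda^3)$ pairs $(n,n')$. The contribution is
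$$\ll X^{4/3+\varepsilon}\Lambda^{-2}(g^{-1}+\Lambda^3)\ll X^{3/2+\varepsilon},$$
because $\Lambda^{-2}\ll\min(a,b)^{2/3}\le X^{1/8}$.

Finally, $\lambda=\lambda'$ means that $n=ka/g$ and $n'=kb/g$ with $k\in\mathbb N$. We have
$$\int w(x)x^{2/3}dx=\tfrac35\big((2X)^{5/3}-X^{5/3}\big)+O(X^{7/6}).$$
So these terms give $\mathfrak M+O(X^{7/6})$, apart from the missing terms with $n>N$ or $n'>N'$. Those are
$$\ll X^{5/3+\varepsilon}\big((aN)^{-1/3}+(bN')^{-1/3}\big)\ll X^{3/2+\varepsilon}.\qquad∎$$

### 4.2. A hybrid mean value

The sums $S^{(2)}$ and $C^{(2)}$ require one more estimate.

**Proposition 4.2.** *Uniformly for $X\ge1$ and $a,b\in\mathbb N$,*
$$\int_0^X\Delta_3(x/a)\Delta(x/b)\,dx\ll X^{37/24+\varepsilon}.$$

*Proof.* It is enough to treat $[X,2X]$. By Cauchy's inequality, (4.1) and Lemma 2.6, the integral is $\ll X^{19/12}a^{-1/3}b^{-1/4}$. So we may assume that $a\le X$ and $b\le X^{1/6}$.

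The part $R_a$ of $F_a$ contributes $O(X^{37/48+3/4+\varepsilon})$. By Lemma 2.6, the function $\Delta(x/b)-1/4$ has a primitive that is $\ll b(X/b)^{3/4}\le X^{19/24}$. Integration by parts and (4.2) show that $G_a$ contributes
$$\ll X^{19/24+3/4+\varepsilon}+X^{4/3}\ll X^{37/24+\varepsilon}.\qquad∎$$

## 5. Proof of Theorem 2

### 5.1. An expression for $E_f(x)$

Put
$$S(x)=\sum_{\ell\le x}\ell D(x/\ell)^2,\qquad\mathcal L(x)=\tfrac43\log x+4\gamma-2.$$

**Proposition 5.1.** *There is a cubic polynomial $P_0$ such that*
$$S(x)=x^2P_0(\log x)+x\mathcal L(x)\Delta_3(x)+O(x^{6/5+\varepsilon})\qquad(x\ge1).$$

*Proof.* Insert $D^2=2MD-M^2+\Delta^2$ into the definition of $S$.

By symmetry, $\sum_{\ell k=n}\tau(k)\log\ell=\frac13\tau_3(n)\log n$. Hence
$$2\sum_{\ell\le x}\ell M\Big(\frac x\ell\Big)D\Big(\frac x\ell\Big)=x\mathcal L(x)D_3(x)+\frac{2x}3\sum_{n\le x}\tau_3(n)\log\frac xn.$$
The last sum equals $\frac1{2\pi i}\int_{(2)}\zeta^3(s)x^ss^{-2}ds$. On $\sigma=1/5$ we have $\zeta^3(s)s^{-2}\ll|s|^{-11/10}|\zeta(4/5+it)|^3$, which is integrable by Lemma 2.2. So this sum is $x$ times a polynomial in $\log x$, plus $O(x^{1/5})$.

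By Euler–Maclaurin summation, $\sum_{\ell\le x}\ell M(x/\ell)^2$ is $x^2$ times a cubic polynomial in $\log x$, plus $O(x^{1+\varepsilon})$.

It remains to compare $\sum_{\ell\le x}\ell\Delta(x/\ell)^2$ with
$$\int_0^xu\Delta(x/u)^2du=x^2\int_1^\infty\Delta^2(y)y^{-3}dy.$$
By Lemma 2.6, the range $\ell,u\le x^{2/5}$ contributes $O(x^{6/5+\varepsilon})$ to each.

Now let $1\le K\le x^{3/5}$. The total variation of $\Delta$ on $[K,2K]$ is $O(K^{1+\varepsilon})$. So on $[x/2K,x/K]$ the supremum and the variation of $u\Delta(x/u)^2$ are $O(xK^{1/3+\varepsilon})$. Summing over dyadic $K$, we find that the sum and the integral differ by $O(x^{6/5+\varepsilon})$. ∎

Since $\varphi=\mu*\mathrm{id}$, the formulas (1.2) give
$$S^{(1)}(x)=\sum_{a\le x}\mu_1(a)S(x/a),\qquad C^{(1)}(x)=\sum_{a\le x}\mu_2(a)S(x/a).\tag{5.1}$$
Moreover $S^{(2)}=S^{(1)}-U$ and $C^{(2)}=C^{(1)}-U$, where $U(x)$ is the sum of $\tau(m)\tau(n)$ over coprime $m,n\le x$.

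We treat $U$ as in [Z1, Section 4]. Comparing Euler products gives
$$U(x)=\sum_{m,n\le x}u(m,n)D(x/m)D(x/n),$$
where
$$\sum_{m,n}\frac{u(m,n)}{m^sn^z}=\prod_p\big(1-4p^{-s-z}+2p^{-2s-z}+2p^{-s-2z}-p^{-2s-2z}\big).$$
This series converges absolutely when $\Re s>0$, $\Re z>0$ and $\Re(s+z)>1$.

Insert $D=M+\Delta$. The terms with $\Delta\Delta$, and the tails of the series arising from $MM$, are $O(x^{1+\varepsilon})$. So $U(x)$ is $x^2$ times a polynomial in $\log x$, plus $E^*(x)+O(x^{1+\varepsilon})$, where
$$E^*(x)=2\sum_{m,n\le x}u(m,n)M(x/m)\Delta(x/n).$$
Lemma 2.6 and Minkowski's inequality give
$$E^*(x)\ll x^{4/3+\varepsilon},\qquad\int_1^XE^*(x)^2dx\ll X^{7/2+\varepsilon}.\tag{5.2}$$

Let $\iota=0$ for $f=S^{(1)},C^{(1)}$, and $\iota=1$ for $f=S^{(2)},C^{(2)}$. Inserting Proposition 5.1 into (5.1), we obtain
$$E_f(x)=E(x)-\iota E^*(x)+O(x^{6/5+\varepsilon}),\qquad E(x)=x\sum_{a\le x}\frac{\mu_j(a)}a\mathcal L\Big(\frac xa\Big)\Delta_3\Big(\frac xa\Big).\tag{5.3}$$

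### 5.2. Completion of the proof

Expand $E^2$, and apply Theorem 1 and partial integration to each pair $(a,b)$. Since $\sum_{a\le X}|\mu_j(a)|/a\ll X^\varepsilon$, this gives
$$\int_1^XE^2\,dx=\frac53\sum_{a,b\le X}\frac{\mu_j(a)\mu_j(b)}{ab}\mathfrak C(a,b)\int_0^Xx^{8/3}\mathcal L\Big(\frac xa\Big)\mathcal L\Big(\frac xb\Big)dx+O(X^{85/24+\varepsilon}).$$
As $\mathfrak C(a,b)\ll(ab)^{-1/3}$, extending the sum to all $a,b$ costs $O(X^{10/3+\varepsilon})$.

The main term is then $X^{11/3}$ times a quadratic polynomial in $\log X$, with leading coefficient
$$\frac{80}{99}\sum_{a,b}\frac{\mu_j(a)\mu_j(b)}{ab}\mathfrak C(a,b).$$
Grouping the terms according to $m=nb=n'a$ gives the stated value of $c_f^{(2)}$. It is positive, because the square with $m=1$ equals $1$.

We have $\sum_{m,n\le X}|u(m,n)|/m\ll X^\varepsilon$. So Proposition 4.2 and partial integration give
$$\int_1^XE(x)E^*(x)\,dx\ll X^{85/24+\varepsilon}.$$
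By (5.2) and Cauchy's inequality, all other terms in the square of (5.3) contribute $O(X^{53/15+\varepsilon})$. Since $53/15<85/24=11/3-1/8$, Theorem 2 follows. ∎

## 6. Proof of Theorem 3

Let
$$F(s_1,\dots,s_r)=\sum_{\mathbf n}s(\mathbf n)n_1^{-s_1}\cdots n_r^{-s_r}=\prod_pF_p.$$
For a non-empty set $I\subseteq\{1,\dots,r\}$ put
$$s_I=\sum_{i\in I}s_i,\qquad u_I=p^{m_{|I|}-s_I},$$
and let $k_I$ be $2$ or $1$ according as $|I|$ is odd or even.

The vectors $\nu$ correspond bijectively to the sequences $I_1\supseteq I_2\supseteq\cdots$ of Lemma 2.7. Hence, if $|u_I|\le p^{-\delta}$ for all $I$ and some fixed $\delta>0$, then
$$F_p=\sum_{\mathcal C}\prod_{I\in\mathcal C}\big((1-u_I)^{-k_I}-1\big)+O(p^{-1-\delta}).\tag{6.1}$$
Here $\mathcal C$ runs over the families of sets that are totally ordered by inclusion, including the empty family. The error term also bounds the sum of the absolute values of the omitted terms.

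### 6.1. The case $r\ge4$

Write $m=m_r$, and let $k$ be $2$ or $1$ according as $r$ is odd or even. Let $h(\mathbf n)$ be the coefficients of $F\cdot\zeta(s_1+\dots+s_r-m)^{-k}$. Then
$$S_r(x)=\sum_{\mathbf n}h(\mathbf n)\,\mathcal T\Big(\frac x{\max n_i}\Big),\qquad\mathcal T(y)=\sum_{d\le y}d^m\tau_k(d).\tag{6.2}$$

Put $\sigma_r=m$ for $r\ne5$, and $\sigma_5=25/4=m_5+1/4$. Then
$$\frac{m_l+1}l\le\frac{\sigma_r}r\qquad(1\le l<r).$$
For $r=4,5$ this is checked directly. For $r\ge6$ the left side is at most $\frac{r-1}4+\frac1{r-1}$, which does not exceed $\frac r4-\frac1{4r}\le\frac mr$.

Take every $s_i$ equal to $(\sigma_r+\varepsilon)/r$. Then $u_I\le p^{-1-\varepsilon/r}$ for every proper subset $I$, and $u_I\le p^{-\varepsilon}$ for the full set. By (6.1), the absolute values of the non-constant terms in the Euler factor of $h$ add up to $O(p^{-1-\varepsilon/r})$. Since $\max n_i\ge(n_1\cdots n_r)^{1/r}$, we conclude that
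$$\sum_{\mathbf n}|h(\mathbf n)|(\max n_i)^{-\sigma_r-\varepsilon}<\infty.\tag{6.3}$$

By partial summation, for all $y>0$ and a suitable constant $c$,
$$\mathcal T(y)=\begin{cases}\dfrac{y^{m+1}}{m+1}+O(y^{m+\varepsilon})&(k=1),\\[2mm]y^{m+1}\Big(\dfrac{\log y}{m+1}+c\Big)+O(y^{m+\theta+\varepsilon})&(k=2).\end{cases}$$
Necessarily $\theta\ge1/4$. So (6.2) and (6.3) give the formulas in (2) and (3), with
$$A_r=\frac1{m+1}\sum_{\mathbf n}h(\mathbf n)(\max n_i)^{-m-1}.$$

Lemma 2.7 shows that $s(n,\dots,n)\ge n^m\tau_k(n)$. Hence $S_r(x)\ge\mathcal T(x)$, and so $A_r>0$. Also, $S_r$ jumps by at least $n^m$ at $x=n$, so the error term is $\Omega(x^m)$.

### 6.2. The case $r=3$

Put $s_i=1+z_i$ and $z_I=\sum_{i\in I}z_i$, so that $u_I=p^{-1-z_I}$. Write
$$F=\Xi(\mathbf z)\prod_I\zeta(1+z_I)^{k_I}.$$
There are eleven zeta factors.

If the sum in (6.1) ran over all families, it would equal $\prod_I(1-u_I)^{-k_I}$. Each family that is not totally ordered contains an incomparable pair $I,J$. So the Euler factor of $\Xi$ is
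$$1+O\big(p^{-1-\delta}+\max|u_Iu_J|\big),$$
where the maximum is over incomparable pairs.

Thus $\Xi$ is holomorphic and bounded in the convex region where $\Re z_I>-9/10$ for all $I$ and $\Re(z_I+z_J)>-9/10$ for all incomparable $I,J$. This region contains the points with real parts $(0,0,0)$, $(-\frac5{12},0,0)$, $(\frac5{12},-\frac5{12},-\frac5{12})$, and their permutations.

**Smoothing.** Let $\varrho\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. For $T\asymp x$ put
$$W(y)=\int\varrho(u)\mathbf 1_{y\le e^{u/T}}\,du,\qquad\Sigma(x)=\sum_{\mathbf n}s(\mathbf n)\prod_{i=1}^3W(n_i/x).$$
Then $\Sigma(xe^{-1/T})\le S_3(x)\le\Sigma(xe^{1/T})$. So it suffices to prove (1) for $\Sigma$, with $P$ independent of $T$.

The Mellin transform of $W$ at $1+z$ is
$$\psi(z)=\frac1{1+z}\int\varrho(u)e^{(1+z)u/T}du.$$
For $|\Re z|\le1/2$, each derivative of $\psi$ is $\ll_A(1+|z|)^{-1}(1+|z|/T)^{-A}$. It differs from the corresponding derivative of $1/(1+z)$ by $O(1/(T+|z|))$. We have
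$$\Sigma(x)=\frac{x^3}{(2\pi i)^3}\iiint\Xi(\mathbf z)\prod_I\zeta(1+z_I)^{k_I}\,\psi(z_1)\psi(z_2)\psi(z_3)\,x^{z_1+z_2+z_3}\,d\mathbf z,$$
taken over $\Re\mathbf z=(\varepsilon,2\varepsilon,\varepsilon)$.

**Moving the contours.** We move one variable at a time to the line with real part $-5/12+5\varepsilon$, as in the table. Each residue is a finite sum of integrals of the same shape over a subspace. In them some factors are differentiated and powers of $\log x$ appear. We stop when $z_1+z_2+z_3$ vanishes on the subspace.

| Subspace | Variable moved | Poles that may be crossed |
|---|---|---|
| $\mathbb C^3$ | $z_1$ | $0,\ -z_2,\ -z_3,\ -z_2-z_3$ |
| $z_1=0$ | $z_2$ | $0,\ -z_3$ |
| $z_1=-z_2$ | $z_3$ | $0,\ \pm z_2$ |
| $z_1=-z_3$ | $z_2$ | $0,\ \pm z_3$ |
| $(0,0,v)$ | $v$ | $0$ |
| $(-v,v,v)$ and its permutations | $v$ | $0$ |

**The shifted integrals.** Write $t_i=\Im z_i$. By the decay of $\psi$ we may assume that $|t_i|\le T^2$.

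In the first five rows, exactly six zeta factors lie on lines with real part slightly greater than $7/12$. The others are $O(x^{O(\varepsilon)})$. Bound the product of the six by the sum of their sixth powers. Each variable of integration carries a weight $(1+|t_i|)^{-1}$, and
$$\int\frac{dt}{(1+|t|)(1+|u-t|)}\ll\frac{\log(2+|u|)}{1+|u|}.$$
So the last assertion of Lemma 2.2 bounds the contribution by $O(x^{31/12+O(\varepsilon)})$.

In the last row there are again six such factors. There is also one derivative of $\zeta(1+2v)$, which is $O(|v|^{1/2})$, and the remaining factors are bounded. The three functions $\psi$ now give $|v|^{-3}$, so the same bound holds.

**The main terms.** On the subspaces where we stop, the terms are $x^3$ times polynomials in $\log x$. These subspaces are the plane $z_1+z_2+z_3=0$, the line $(0,v,-v)$ with its permutations, and the origin.

On the plane and on the lines, the $\psi$-factors are bounded respectively by
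$$\big((1+|t_2|)(1+|t_3|)(1+|t_2+t_3|)\big)^{-1}\qquad\text{and}\qquad(1+|v|)^{-2}.$$
The zeta factors there are $O((1+|\mathbf z|)^{O(\varepsilon)})$. Hence replacing $\psi(z)$ by $1/(1+z)$ throughout costs $O(x^{3+O(\varepsilon)}/T)$. This yields a polynomial $P$ independent of $T$.

The plane and the lines give degree at most $1$ and $3$ in $\log x$, respectively. At the origin, the rest of the integrand is $\prod z_I^{-k_I}$ times a power series with constant term $\Xi(\mathbf 0)$. By homogeneity, the iterated residues there give degree at most $11-3=8$, and only the constant term affects the coefficient of $\log^8x$.

To find this coefficient, apply the same contour moves to
$$\frac1{(2\pi i)^3}\iiint\frac{x^{z_1+z_2+z_3}}{\prod_Iz_I^{k_I}}\,d\mathbf z=\log^8x\int_{[0,1]^4}y_0\prod_{1\le i<l\le3}\max(0,1-y_0-y_i-y_l)\,d\mathbf y.$$
The identity is Laplace inversion, and the last integral equals $\frac1{56}\cdot\frac{11}{480}$. So the leading coefficient of $P$ is $\frac{11}{26880}\Xi(\mathbf 0)>0$. This completes the proof of Theorem 3. ∎

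## 7. Proofs of the corollaries

### 7.1. Proof of Corollary 1

We use almost periodicity in mean square, as Heath-Brown [HB] did for $\Delta_3$. Put $\mathcal E(t)=E_f(t^3)/(t^4\log t)$ and $\|g\|_T^2=T^{-1}\int_T^{2T}|g|^2dt$. By Theorem 2, $\|\mathcal E\|_T\asymp1$ for large $T$.

For fixed $K$, Proposition 3.4 and (2.2) give
$$\int_Y^{2Y}(\Delta_3-V_K)^2dy\ll Y^{5/3}K^{-1/4}+Y^{37/24+\varepsilon}\qquad(Y\ge K^2).$$
Use this in (5.3) for $a\le K$, use (4.1) for $a>K$, and use (5.2) for $E^*$. We obtain finite linear combinations $P_K(t)$ of the functions $\cos(6\pi(n/a)^{1/3}t)$ with $a,n\le K$, such that
$$\lim_{K\to\infty}\limsup_{T\to\infty}\|\mathcal E-P_K\|_T=0.$$

For some fixed $K_0$ and all large $T$ we therefore have $\int_T^{2T}\mathcal EP_{K_0}\,dt\gg T$. Since $P_{K_0}$ is bounded, $\int_T^{2T}|\mathcal E|\,dt\ge c_0T$ with a constant $c_0>0$.

Divide $[T,2T]$ into intervals $J$ with lengths between $A$ and $2A$. Choosing first $K$ and then $A$ large, we get, for all large $T$,
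$$\sum_J\Big|\int_J\mathcal E\,dt\Big|\le T\|\mathcal E-P_K\|_T+O_K(T/A)\le\frac{c_0T}2.$$
If $\mathcal E$ does not change sign on $J$, then $|\int_J\mathcal E|=\int_J|\mathcal E|$. So the intervals containing a sign change carry at least $c_0T/2$ of $\int|\mathcal E|$. By Cauchy's inequality their total length is $\gg T$, and hence there are $\gg T$ of them. Take $2T=X^{1/3}$. ∎

### 7.2. Proof of Corollary 2

By (5.2) it suffices to consider $f=S^{(1)}$ and $f=C^{(1)}$. The bound for $\Delta_3$ implies the bound for $E_f$ by (5.3).

Conversely, inverting (5.1) gives $S(x)=\sum_{a\le x}\tau_j(a)f(x/a)$. So the bound for $E_f$ implies that $S(x)=x^2P_0(\log x)+O(x^{1+\theta+\varepsilon})$. Since $\mathcal L(x)\ge4\gamma-2>0$, Proposition 5.1 gives $\Delta_3(x)\ll x^{\theta+\varepsilon}$. ∎
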